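\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Algebraic shifting and relative homology]
{A Short Proof That Algebraic Shifting Increases Relative Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Duval's theorem that no
relative Betti number of a pair of simplicial complexes decreases under
exterior algebraic shifting.

In symbols, if $L \subseteq K$ and $\Delta$ denotes shifting over an
arbitrary field, then $\beta_j(K,L) \leq \beta_j(\Delta(K),\Delta(L))$
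for every $j$.

Both sides are computed by multiplying by the same linear form, first
on a quotient of two ideals and then on the quotient of their initial
ideals.  A single inclusion compares the ranks of the two maps.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Kalai's algebraic shifting~\cite{Ka84} replaces a simplicial complex
$K$ by a shifted complex $\Delta(K)$.  Face numbers survive this
operation, and so, by a theorem of Bj\"orner and Kalai~\cite{BK}, do
Betti numbers.  The relative Betti numbers of a pair $L \subseteq K$
may change (Example~\ref{ex:strict}).  Pardue conjectured that they can
only go up, and Duval~\cite[Theorem~5.2]{Du} proved this.  We give a
simpler proof of his result, which is Theorem~\ref{th:main} below.

Duval's argument compares four subquotients of the exterior face ring
with four families of faces.  It relies on a normal-form basis, on the
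Bj\"orner--Kalai theorem for both $K$ and $L$, on face-counting formulas
for the homology of near-cones, and on several lemmas from~\cite{Du99}.
He remarked that a proof through generic initial ideals would be
preferable.

Our proof is of that kind, and it needs little more than the definition
of an initial ideal.  Let $I \subseteq J$ be the exterior face ideals of
$K$ and $L$, and let $f_1$ be the first generic linear form.
Multiplication by $f_1$ computes the cohomology of $(K,L)$ when it acts
on $J/I$, and that of $(\Delta(K),\Delta(L))$ when it acts on
$\ini(J)/\ini(I)$.  The two quotients have equal dimensions in each
degree, and the inclusion
$$f_1 \wedge \ini(J) + \ini(I) \subseteq \ini(f_1 \wedge J + I)$$
shows that the rank of the second map is at most that of the first.
The theorem follows.  None of the tools of Duval's argument listed above
is needed, and no result about shifting is assumed.

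The ingredients have a history.  The use of $f_1$ as a coboundary
operator comes from~\cite{BK} and, for pairs, from~\cite{Du99}.  For
initial ideals in the exterior algebra and their relation to shifting,
see~\cite{AHH,HT}.  The closest precursor of our rank comparison
is~\cite[Lemma~4.5]{Du}, which bounds the rank on $J/I$ from below by a
count of faces; our point is that this one bound is enough, and that it
comes from the inclusion above.  Related inequalities for initial ideals
are due to Conca~\cite{Co} in the polynomial ring and to Murai~\cite{Mu}
in the exterior algebra.  The usual route to them, followed
in~\cite{Mu}, is to choose weights, build a one-parameter degeneration,
and apply semicontinuity of rank; we avoid all three steps.  We also
recall that another proof of Duval's theorem has been attributed to
T.~R\"omer, possibly in~\cite{Ka02}.  We have not been able to confirm
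this or to compare the arguments, and we claim no priority for the idea
of using initial ideals here.

Section~\ref{se:scx} fixes conventions, and Section~\ref{se:alg.shift}
derives what we need about shifting from its definition.
Section~\ref{se:rel.hom} expresses both sets of Betti numbers in terms
of $f_1$, and Section~\ref{se:proof} compares them.

\section{Simplicial complexes}\label{se:scx}

A \dfn{simplicial complex} is a family of subsets of
$[n]=\{1,\dots,n\}$ that is closed under taking subsets.  The families
$\emptyset$ and $\{\emptyset\}$ are permitted, and an element of $[n]$
need not be a vertex.  We abbreviate $S \cup \{v\}$ to $S \cup v$.

Fix a field $\kk$.  For complexes $L \subseteq K$, the \dfn{relative
Betti number} $\beta_j(K,L)$ is the dimension of
$\widetilde H_j(K,L;\kk)$.  The underlying chain complex has basis
$K-L$, with a set $S$, possibly empty, placed in dimension $|S|-1$.
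These numbers do not change if we pass to cohomology or extend the
field.

\begin{defn}[\cite{BK}]
A complex $\Gamma$ is a \dfn{near-cone} with apex $1$ if, for all
$T \subseteq \{2,\dots,n\}$ and $v \in \{2,\dots,n\}-T$,
$$T \cup 1 \notin \Gamma \quad\Longrightarrow\quad
  T \cup v \notin \Gamma.$$
\end{defn}

For distinct sets $R$ and $S$ of equal size, $R$ precedes $S$ in
\dfn{lexicographic order}, written $R \prec S$, if the least element of
their symmetric difference lies in $R$.  In particular, the sets
containing $1$ precede all the others.

\section{Algebraic shifting}\label{se:alg.shift}

Let $\FF=\kk(\alpha_{ij})$, where the $\alpha_{ij}$, $i,j\in[n]$, are
indeterminates.  Let $\Lambda$ be the exterior algebra over $\FF$ on
$e_1,\dots,e_n$, and put $f_i=\sum_j \alpha_{ij}e_j$.  For
$S \subseteq [n]$, write $e_S$ and $f_S$ for the corresponding wedge
products, taken in increasing order.  Each of the two families
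$\{e_S\}$ and $\{f_S\}$ is a basis of $\Lambda$.  The \dfn{exterior face
ideal} of a complex $K$ is
$$I_K=\spn\{e_S : S \notin K\}.$$

\begin{defn}[Kalai]
The \dfn{algebraic shifting} of $K$ is
$$\Delta(K)=\bigl\{S \subseteq [n] :
   f_S \notin I_K+\spn\{f_R : R \prec S\}\bigr\}.$$
\end{defn}

As in~\cite[Section~4]{Du}, we shift both members of a pair inside the
same algebra.\footnote{Unused elements of $[n]$ have no effect.  If $L$
has $m$ vertices, then modulo $I_L$ the forms $f_1,\dots,f_m$ are a
generic basis in degree one, and the later $f_i$ are combinations of
them.  So a set $S \not\subseteq [m]$ is never selected, and omitting
these sets does not alter the selection.}

Expand a nonzero homogeneous $x \in \Lambda$ in the basis $\{f_S\}$.
Its \dfn{initial monomial} $\ini(x)$ is the lexicographically last
$f_S$ that occurs.  For a graded subspace $W=\bigoplus_d W_d$, let
$\ini(W)$ be the span of the initial monomials of its nonzero
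homogeneous elements.  The definition of $\Delta(K)$ then reads
\begin{equation}\label{eq:in}
\ini(I_K)=\spn\{f_S : S \notin \Delta(K)\}.
\end{equation}
We use two standard properties of initial monomials.

\begin{lemma}\label{th:in}
Let $W$ be a graded subspace of $\Lambda$, and let $v \in [n]$.
\begin{enumerate}
\item[(a)] $\dim \ini(W)_d=\dim W_d$ for every $d$.
\item[(b)] If $\ini(x)=f_S$ and $v \notin S$, then
$\ini(f_v \wedge x)=f_{S \cup v}$.  Consequently,
$f_v \wedge \ini(W) \subseteq \ini(f_v \wedge W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a basis of $W_d$ in echelon form.  For (b), note that
$f_v \wedge f_R=0$ when $v \in R$, and that adding $v$ to two sets that
avoid it leaves their symmetric difference, and hence their order,
unchanged.
\end{proof}

By (b), $\ini(I_K)$ is an ideal, so $\Delta(K)$ is a simplicial complex.
If $L \subseteq K$, then $I_K \subseteq I_L$, so
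$\Delta(L) \subseteq \Delta(K)$ by~\eqref{eq:in}.

The next lemma is immediate from the well-known fact that $\Delta(K)$ is
shifted, that is, closed under replacing a vertex of a face by a smaller
one~\cite[Theorem~3.1]{BK}.  We include a direct proof only to keep the
paper self-contained.

\begin{lemma}\label{th:near.cone}
$\Delta(K)$ is a near-cone with apex $1$.
\end{lemma}

\begin{proof}
Take $T$ and $v$ as in the definition, with $T \cup 1 \notin \Delta(K)$,
and choose $x \in I_K$ with $\ini(x)=f_{T \cup 1}$.  Every set preceding
$T \cup 1$ contains $1$, so $x=f_1 \wedge y$ with $\ini(y)=f_T$.
Define a linear map $D$ by
$D(e_S)=\bigl(\sum_{i \in S}\alpha_{vi}/\alpha_{1i}\bigr)e_S$.
It maps $I_K$ into itself, sends $f_1$ to $f_v$, and satisfies
$D(a \wedge b)=Da \wedge b+a \wedge Db$, as one checks on the $e_S$.
Thus $I_K$ contains
$$Dx=f_v \wedge y+f_1 \wedge Dy.$$
The first summand has initial monomial $f_{T \cup v}$.  All monomials of
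the second involve $f_1$, and so come earlier.  Hence
$\ini(Dx)=f_{T \cup v}$, and $T \cup v \notin \Delta(K)$.
\end{proof}

\begin{ex}[{\cite[Example~3.1]{Du}}]\label{ex:strict}
Let $K$ have facets $\{1\}$ and $\{2,3\}$, and let $L$ have facets
$\{1\}$ and $\{2\}$.  Then $K-L$ consists of $\{3\}$ and $\{2,3\}$,
while $\Delta(K)-\Delta(L)$ consists of $\{3\}$ and $\{1,2\}$.  The
rank of the relative coboundary drops from $1$ to $0$, so $\beta_0$ and
$\beta_1$ both rise from $0$ to $1$.
\end{ex}

\section{Relative homology}\label{se:rel.hom}

Let $I \subseteq J$ be graded ideals of $\Lambda$, and let
$u \in \Lambda_1$.  Since $u \wedge u=0$, the map $x \mapsto u \wedge x$
makes $J/I$ a cochain complex, which we denote by $(J/I,u)$.  A graded
algebra automorphism $\phi$ of $\Lambda$ that preserves $I$ and $J$
induces an isomorphism of complexes $(J/I,u) \cong (J/I,\phi(u))$.

We apply this remark twice.  Part (a) below is the weighted coboundary
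of~\cite{BK,Du99}, and part (b) takes the place of the near-cone
formula of~\cite[Lemma~8]{Du99}.

\begin{lemma}\label{th:f1}
Let $L \subseteq K$ be simplicial complexes, and put $I=I_K$ and
$J=I_L$.  In degree $j+1$,
\begin{enumerate}
\item[(a)] the cohomology of $(J/I,f_1)$ has dimension $\beta_j(K,L)$;
and
\item[(b)] the cohomology of $(\ini(J)/\ini(I),f_1)$ has dimension
$\beta_j(\Delta(K),\Delta(L))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $J/I$ has basis $\{e_S : S \in K-L\}$, and in this basis
multiplication by $e_1+\dots+e_n$ is the simplicial coboundary of
$(K,L)$.  The automorphism $e_i \mapsto \alpha_{1i}e_i$ preserves $I$
and $J$ and sends $e_1+\dots+e_n$ to $f_1$.

(b) By~\eqref{eq:in}, the space $\ini(J)/\ini(I)$ has basis
$\{f_S : S \in \Delta(K)-\Delta(L)\}$, and in this basis multiplication
by $f_1+\dots+f_n$ is the simplicial coboundary of
$(\Delta(K),\Delta(L))$.  Let $\phi$ be the automorphism that sends
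$f_1$ to $f_1+\dots+f_n$ and fixes $f_2,\dots,f_n$.  For
$T \subseteq \{2,\dots,n\}$,
$$\phi(f_T)=f_T \qquad\text{and}\qquad
  \phi(f_{T \cup 1})=f_{T \cup 1}+
  \sum_{v \notin T \cup 1} \pm f_{T \cup v}.$$
By~\eqref{eq:in} and Lemma~\ref{th:near.cone}, $\phi$ maps each of
$\ini(I)$ and $\ini(J)$ into, and hence onto, itself.
\end{proof}

\section{Proof of main theorem}\label{se:proof}

\begin{thm}[Duval]\label{th:main}
Let $L \subseteq K$ be simplicial complexes.  Over any field, and in
every dimension $j$,
$$\beta_j(K,L) \leq \beta_j(\Delta(K),\Delta(L)).$$
\end{thm}

\begin{proof}
Put $I=I_K$ and $J=I_L$.  By Lemma~\ref{th:f1}, we must compare the
cohomology of $(J/I,f_1)$ with that of $(\ini(J)/\ini(I),f_1)$.  The
images of the two differentials are
$$B=(f_1 \wedge J+I)/I \qquad\text{and}\qquad
  B'=(f_1 \wedge \ini(J)+\ini(I))/\ini(I).$$
Since $\ini$ respects inclusions, Lemma~\ref{th:in}(b) gives
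\begin{equation}\label{eq:key}
f_1 \wedge \ini(J)+\ini(I) \subseteq \ini(f_1 \wedge J+I).
\end{equation}
By Lemma~\ref{th:in}(a), therefore, $\dim B'_d \leq \dim B_d$ for all
$d$, and the two complexes have the same dimension $q_d$ in each degree
$d$.  Hence
\begin{align*}
\beta_j(K,L) &= q_{j+1}-\dim B_{j+1}-\dim B_{j+2}\\
 &\leq q_{j+1}-\dim B'_{j+1}-\dim B'_{j+2}
  = \beta_j(\Delta(K),\Delta(L)). \qedhere
\end{align*}
\end{proof}

\begin{rem}
The proof also measures the increase.  If $\varepsilon_d$ is the
codimension of the inclusion~\eqref{eq:key} in degree $d$, then
$$\beta_j(\Delta(K),\Delta(L))-\beta_j(K,L)
  =\varepsilon_{j+1}+\varepsilon_{j+2}.$$
When $L=\emptyset$, we have $J=\Lambda$, and~\eqref{eq:key} is an
equality.  Indeed, its left side then contains every monomial involving
$f_1$, and if $\ini(f_1 \wedge y+z)$, with $z \in I$, does not involve
$f_1$, then it equals $\ini(z)$.  So the Bj\"orner--Kalai theorem, an
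input to the original proof, is a by-product of this one.
\end{rem}

\begin{rem}
The proofs use only that the matrix $(\alpha_{ij})$ is invertible and
that every $\alpha_{1j}$ is nonzero.  Theorem~\ref{th:main} therefore
also holds for the partial shifts of Della Vecchia, Joswig, and
Lenzen~\cite{DJL}, provided that $K$ and $L$ are shifted by one basis
with this property.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHH}
A.~Aramova, J.~Herzog, and T.~Hibi,
Gotzmann theorems for exterior algebras and combinatorics,
{\em J. Algebra} {\bf 191} (1997), 174--211.

\bibitem{BK}
A.~Bj\"orner and G.~Kalai,
An extended Euler--Poincar\'e theorem,
{\em Acta Math.} {\bf 161} (1988), 279--303.

\bibitem{Co}
A.~Conca,
Reduction numbers and initial ideals,
{\em Proc. Amer. Math. Soc.} {\bf 131} (2003), 1015--1020.

\bibitem{DJL}
A.~Della Vecchia, M.~Joswig, and F.~Lenzen,
Partial algebraic shifting,
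arXiv:2410.24044.

\bibitem{Du}
A.~M. Duval,
Algebraic shifting increases relative homology,
MSRI Preprint 1998-043, arXiv:math/9809195.

\bibitem{Du99}
A.~M. Duval,
On $f$-vectors and relative homology,
{\em J. Algebraic Combin.} {\bf 9} (1999), 215--232.

\bibitem{HT}
J.~Herzog and N.~Terai,
Stable properties of algebraic shifting,
{\em Results Math.} {\bf 35} (1999), 260--265.

\bibitem{Ka84}
G.~Kalai,
Characterization of $f$-vectors of families of convex sets in
$\mathbb R^d$, Part~I: Necessity of Eckhoff's conditions,
{\em Israel J. Math.} {\bf 48} (1984), 175--195.

\bibitem{Ka02}
G.~Kalai,
Algebraic shifting,
in {\em Computational Commutative Algebra and Combinatorics}
(T.~Hibi, ed.), Adv. Stud. Pure Math. {\bf 33} (2002), 121--163.

\bibitem{Mu}
S.~Murai,
Generic initial ideals and exterior algebraic shifting of the join of
simplicial complexes,
arXiv:math/0506298.

\end{thebibliography}

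\end{document}
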